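\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\KM}{\mathrm K^{\mathrm M}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm H}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\dv}{div}

\title[Beilinson's Hodge conjecture and log Calabi--Yau pairs]{Beilinson's Hodge conjecture holds Zariski locally on log Calabi--Yau varieties}
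\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Beilinson's Hodge conjecture for Milnor $K$-theory Zariski locally on the interior of any log Calabi--Yau pair, in every degree and with integral coefficients. We also show that the normalized volume form of a log Calabi--Yau pair with maximal boundary is a rational combination of $\dlog$ forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a smooth complex algebraic variety. If $f_1,\ldots,f_m$ are units on $U$, the form $\dlog f_1\wedge\cdots\wedge\dlog f_m$ has logarithmic poles at infinity and periods in $\Z(m)=(2\pi i)^m\Z$. We call such a form a \emph{symbol}. When $U$ is a complement of hyperplanes, the symbols span the cohomology of $U$ \cite{Br}. Most varieties have too few units for this. One then asks whether the two properties characterize sums of symbols, once the $f_i$ are allowed to be rational functions.

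This is a part of Beilinson's Hodge conjecture \cite{Be}. In the formulation of Asakura and Saito \cite{AS}, the conjecture asks for the surjectivity of
\begin{equation}\label{eq:BH}
\HH^m_{\mathrm M}(U,\Q(m))\to \mathrm{Hom}_{\mathrm{MHS}}(\Q(0),\HH^m(U,\Q(m))).
\end{equation}
De Jeu and Lewis state it at the generic point \cite[Conjecture 1.2]{dJL}. By \cite[Theorem 1.1]{dJL}, it then amounts to the surjectivity of
\begin{equation}\label{eq:generic}
\dlog:\KM_m(\CC(U))\to \varinjlim_{V\subset U}\ \HH^m(V,\Z(m))\cap F^m\HH^m(V,\CC),
\end{equation}
a Hodge-theoretic analogue of the Bloch--Kato conjecture. The case $m=1$ is Abel's theorem. The map \eqref{eq:BH} is known to be onto for certain general open complete intersections \cite{AS}, for semiabelian varieties and products of curves \cite{AK}, and for $m=2$ when a smooth compactification of $U$ has $\CH_0\otimes\Q=\Q$ \cite{Ch2}.

We settle the generic conjecture for the classes that live on log Calabi--Yau varieties, in all dimensions and degrees. The statement uses the following terminology. A projective log canonical pair $(X,B)$ is \emph{log Calabi--Yau} if $K_X+B\sim_\Q0$. It has \emph{maximal boundary} if a dlt modification has a log canonical centre of dimension $0$. A form on a smooth variety is \emph{logarithmic} if it is regular and has logarithmic poles on one, hence every, simple normal crossings compactification.

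\begin{theorem}\label{thm:main}
Let $(X,B)$ be a complex projective log canonical pair with $-(K_X+B)$ nef, for instance a log Calabi--Yau pair. Let $U=X_{\mathrm{reg}}\setminus\fl B$ and let $\omega$ be a logarithmic $m$-form on $U$.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that the periods of $\omega$ on some dense Zariski open subset of $U$ lie in $\Z(m)$. Then every point of $U$ has a Zariski neighbourhood $V$ on which $\omega$ is a finite sum
\[
\omega=\sum_j n_j\,\dlog f_{j1}\wedge\cdots\wedge\dlog f_{jm},\qquad n_j\in\Z,\quad f_{jk}\in\cO(V)^\times.
\]
In particular, $\omega$ is in the image of \eqref{eq:generic}.
\item Suppose that $(X,B)$ is log Calabi--Yau with maximal boundary. Then the same conclusion holds with $n_j\in\CC$, without any assumption on the periods.
\end{enumerate}
Statement (1) also holds for every smooth affine variety $U$ of logarithmic Kodaira dimension $0$.
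\end{theorem}

The second part has the following consequence.

\begin{corollary}\label{cor:volume}
Let $(X,D)$ be a log Calabi--Yau pair of dimension $n$ with maximal boundary, with $D$ reduced and $K_X+D\sim0$. Let $\Omega$ be the $n$-form with divisor $-D$, normalized to have iterated residue $\pm1$ at a zero-dimensional log canonical centre of a dlt modification. Then $\Omega=\dlog a$ for some $a\in\KM_n(\CC(X))\otimes\Q$.
\end{corollary}

The corollary is clear if $(X,D)$ is crepant birational to a toric pair, but from dimension three on this need not be the case \cite{Ka}. Global units do not suffice, as the complement of a nodal plane cubic shows. We do not claim that the local symbols glue to a class in $\HH^m_{\mathrm M}(U,\Q(m))$, and the surjectivity of \eqref{eq:generic} for arbitrary function fields remains open.

The proof is an induction on residues, carried out modulo symbols. For complements of hyperplanes, inductions of this kind appear in \cite{Ch1} and \cite{Pe}. The closest earlier result is that of \cite{Ch2}, which treats degree $2$ by means of the decomposition of the diagonal \cite{BS}. Two further difficulties arise here. First, the boundary strata are well behaved only on singular models. We handle this with a purity theorem for cycle modules on klt varieties (Proposition \ref{prop:purity}). Second, the minimal strata can have a large Chow group of zero-cycles. We handle this by specializing to torus bundles over them (Section \ref{sec:boundary}). The last section treats pairs with uniruled strata and the canonical forms of positive geometries.

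\subsection*{Conventions}

Unless another base field is indicated, varieties are integral and quasi-projective over $\CC$. All fields are finitely generated over $\CC$. Boundaries are effective $\Q$-divisors, and we follow \cite{KM,Ko} for the singularities of pairs. For a singular projective variety, rational connectedness and the group $\CH_0$ always refer to a resolution.

\section{Cycle modules and logarithmic forms}\label{sec:modules}

We use cycle modules over $\CC$ in the sense of Rost \cite{Ro}. A cycle module $M$ assigns to each field $F$ a graded $\KM_*(F)$-module $M(F)$. It comes with restrictions, with corestrictions for finite extensions, and with residues $\partial_v:M(F)\to M(\kappa(v))$ of degree $-1$ for divisorial valuations $v$. We omit restrictions from the notation. For a normal variety $V$, we set
\[
A^0(V,M)=\{\alpha\in M(\CC(V))\mid \partial_E\alpha=0\text{ for every prime divisor }E\subset V\},
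\]
and we call its elements \emph{unramified} on $V$. We say that $M$ is \emph{$\Q$-linear} if its values are $\Q$-vector spaces. The following properties are in \cite[\S\S1--3, 6, 8, 12]{Ro}.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If $u$ is a unit at $v$, then $\partial_v(\{u\}\alpha)=-\{\bar u\}\partial_v\alpha$. If $v$ is trivial on a subfield $K$ and $\alpha\in M(K)$, then $\partial_v\alpha=0$ and $\partial_v(\{f\}\alpha)=v(f)\alpha$. Residues commute with restriction when the ramification index is $1$. For a finite extension, $\partial_v\circ\cores=\sum_{w|v}\cores\circ\,\partial_w$, and restriction followed by corestriction is multiplication by the degree.
\item\label{M2} On any variety, the residues define a complex
\[
M(\CC(V))\to\bigoplus_{x\in V^{(1)}}M(\kappa(x))\to\bigoplus_{x\in V^{(2)}}M(\kappa(x))\to\cdots.
\]
For the local ring of a smooth point, this complex is exact in positive degrees.
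\item\label{M3} We have $A^0(\mathbb A^e_K,M)=M(K)$. Together with \ref{M1}, this shows that all restrictions are injective when $M$ is $\Q$-linear.
\item\label{M4} The group $A^0(-,M)$ is contravariant for arbitrary morphisms of smooth varieties, and is a birational invariant of smooth projective varieties. An unramified element $\alpha$ on a smooth variety thus has a value $\alpha(x)\in M(\kappa(x))$ at each point $x$. For a prime divisor $E$, we have $\partial_E(\{g\}\alpha)=\ord_E(g)\,\alpha(E)$.
\end{enumerate}

The next lemma is the decomposition of the diagonal \cite{BS}, in the form given to it in \cite{Me}.

\begin{lemma}\label{lem:diagonal}
Let $M$ be a $\Q$-linear cycle module.
\begin{enumerate}[label=(\arabic*)]
\item If $Y$ is a smooth projective, geometrically rationally connected variety over a field $K$, then $A^0(Y,M)=M(K)$.
\item Let $Y$ be a smooth projective complex variety such that $\CH_0(Y)\otimes\Q$ is supported on a closed subset $W$. If $\alpha\in A^0(Y,M)$ has value $0$ at the generic points of $W$, then $\alpha=0$.
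\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the function field of $Y$ and let $\eta\in Y(F)$ be the generic point. For unramified $\alpha$, the rule $z\mapsto\cores_{\kappa(z)/F}\alpha(z)$ defines a homomorphism $\CH_0(Y_F)\to M(F)$ which sends $\eta$ to $\alpha$ \cite{Me}.

In case (1), let $y\in Y$ be a closed point of degree $e$. The class $e\eta-y_F$ vanishes over an algebraic closure of $F$, so it is torsion. Hence $e\alpha=\cores_{\kappa(y)/K}\alpha(y)$ lies in $M(K)$.

In case (2), the pull-back of $\alpha$ to a resolution of each component of $W$ is zero. By \ref{M3}, $\alpha$ has value $0$ at every point of $W$. A positive multiple of $\eta$ is supported on $W_F$ by \cite[Proposition 1]{BS}, so $\alpha=0$.
\end{proof}

Our examples come from Hodge theory. Let $V$ run through the smooth varieties with function field $F$. The groups $\varinjlim\HH^m(V,\Q(m))$ form a cycle module, and so do their complexifications \cite{Deg}. The structure maps are induced by morphisms of mixed Hodge structures. We therefore obtain cycle submodules $\cH\subset\cL$ of the complexification, with
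\[
\cL_m(F)=\varinjlim F^m\HH^m(V,\CC),\qquad
\cH_m(F)=\varinjlim\ \HH^m(V,\Q(m))\cap F^m\HH^m(V,\CC).
\]
By \cite{Del}, $F^m\HH^m(V,\CC)$ is the space of logarithmic $m$-forms on $V$. We thus regard $\cL_m(F)$ as a subspace of $\Omega^m_{F/\CC}$. The element $\{f\}$ acts by $\dlog f\wedge-$, and $\partial_v$ is the Poincar\'e residue. Since $\HH^m(V)$ has weights at most $2m$, the elements of $\cH_m(F)$ are the Hodge classes of type $(m,m)$.

For $R=\Z,\Q$ or $\CC$, let $\cS_R\subset\cL$ be the image of the morphism of cycle modules $\dlog:\KM_*\otimes R\to\cL$. It consists of the $R$-linear combinations of symbols. The quotients $\cH/\cS_\Q$ and $\cL/\cS_\CC$ are $\Q$-linear cycle modules. Their values on $F$ vanish in degree $0$ and in degrees greater than $\mathrm{trdeg}_\CC F$. By Abel's theorem \cite[Theorem 1.1]{AK}, $\cH/\cS_\Q$ also vanishes in degree $1$.

\section{Purity on singular varieties}

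Throughout this section, $M$ is a $\Q$-linear cycle module. Let $V$ be a normal variety and let $E\subset V$ be a normal prime divisor. Suppose that $NE$ is Cartier for some $N>0$. Let $P\to E$ be the complement of the zero section in the line bundle whose sheaf of sections is $\cO(NE)|_E$.

A rational function $g$ on $V$ with $\ord_E(g)=N$ gives a nonzero rational section of $\cO(-NE)|_E$. Equivalently, it gives a rational function $z_g$ on $P$ which is linear on the fibres. For $\alpha\in A^0(V\setminus E,M)$, we put
\[
\beta=\partial_E\alpha,\qquad \gamma_g=\partial_E(\{g\}\alpha),\qquad
\spe_E(\alpha)=\gamma_g+\{z_g\}\beta\in M(\CC(P)).
\]

\begin{lemma}\label{lem:sp}
With this notation, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The element $\beta$ is unramified on $E$.
\item If $g$ generates $\cO(-NE)$ on an open set $V'$, then $\gamma_g$ is unramified on $E\cap V'$. If $\ord_E(u)=0$, then $\gamma_{ug}=\gamma_g-\{\bar u\}\beta$.
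\item The element $\spe_E(\alpha)$ is independent of $g$ and unramified on $P$. It vanishes if and only if $\beta=0$ and $\gamma_g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only possibly nonzero residue of $\alpha$ on $V$ is $\beta$. As $E$ is normal, (1) follows from \ref{M2}. In (2), the element $\{g\}\alpha$ is unramified on $V'\setminus E$, so (1) applies to it. The formula for $\gamma_{ug}$ is \ref{M1}.

Since $z_{ug}=\bar u z_g$, this formula shows that $\spe_E(\alpha)$ is independent of $g$. Locally on $V$ we may therefore take $g$ to be a generator of $\cO(-NE)$. Then $z_g$ is a unit and $\beta,\gamma_g$ are unramified, so $\spe_E(\alpha)$ is unramified. Finally, $\CC(P)=\CC(E)(z_g)$, and the residue of $\spe_E(\alpha)$ at $z_g=0$ is $\beta$. This gives the last assertion.
\end{proof}

\begin{corollary}[Gysin sequence]\label{cor:gysin}
Let $p:T\to T'$ be the complement of the zero section in a line bundle over a normal variety, and let $\partial_0$ be the residue along the zero section. There is an exact sequence
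\[
0\to A^0(T',M)\xrightarrow{p^*}A^0(T,M)\xrightarrow{\partial_0}A^0(T',M).
\]
\end{corollary}

\begin{proof}
The maps are defined by \ref{M1} and Lemma \ref{lem:sp}(1). If $\partial_0\xi=0$, then $\xi$ is unramified on the generic fibre of the line bundle. By \ref{M3}, $\xi=p^*\xi'$ for a unique $\xi'\in M(\CC(T'))$. For each prime divisor $w\subset T'$, the restriction of $\partial_w\xi'$ is $\partial_{p^{-1}(w)}\xi=0$. Hence $\xi'$ is unramified.
\end{proof}

We now show that exceptional divisors over a klt variety carry no new residues. The use of the minimal model program to treat them one at a time is borrowed from the proof of the extension theorem for differential forms \cite{GKKP}.

\begin{proposition}\label{prop:purity}
Let $(X,\Delta)$ be a projective klt pair and let $Y\to X$ be a projective resolution. Then $A^0(X,M)=A^0(Y,M)$.
\end{proposition}

\begin{proof}
We use induction on $\dim X$. There is nothing to prove if $\dim X\leq1$. By \ref{M4}, we may assume that $\pi:Y\to X$ is a log resolution. Let $\Gamma$ be the sum of $\pi_*^{-1}\Delta$ and all exceptional prime divisors. Then
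\[
K_Y+\Gamma=\pi^*(K_X+\Delta)+A,
\]
where $A$ is effective and its components are exactly the exceptional divisors. For small rational $\epsilon>0$, the pair $(Y,\Gamma-\epsilon A)$ is klt. Its minimal model program over $X$ with scaling terminates \cite[Corollary 1.4.2]{BCHM}:
\[
Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_l.
\]
Every step is $A$-negative, hence $(K_Y+\Gamma)$-negative. Each $(Y_i,\Gamma_i)$ is therefore $\Q$-factorial and dlt. The transform of $A$ on $Y_l$ is effective, exceptional and nef over $X$, so it is zero by the negativity lemma. Thus $Y_l\to X$ is small and $A^0(Y_l,M)=A^0(X,M)$.

Flips do not change $A^0$. It remains to consider a divisorial contraction $\varphi:Y_i\to Y_{i+1}$ with exceptional divisor $E$, and an element $\alpha\in A^0(Y_i\setminus E,M)$. We must prove that $\beta=\partial_E\alpha$ vanishes.

The divisor $E$ is a component of the transform of $A$, hence of $\fl{\Gamma_i}$. For small rational $\delta>0$, put $\Gamma'=E+(1-\delta)(\Gamma_i-E)$. Then $(Y_i,\Gamma')$ is plt and $-(K_{Y_i}+\Gamma')$ is $\varphi$-ample. Let $E\to Z$ be the Stein factorization of $\varphi|_E$. By adjunction, $E$ is normal and carries a klt boundary $\Delta_E$ with $-(K_E+\Delta_E)$ ample over $Z$. The general fibre of $E\to Z$ has dimension $e\geq1$, and it is rationally connected by \cite{Zh}. By Lemma \ref{lem:sp}(1) and the induction hypothesis, $\beta$ is unramified on a resolution of $E$. Lemma \ref{lem:diagonal}(1), applied to the generic fibre of this resolution over $Z$, gives
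\[
\beta\in M(K),\qquad K=\CC(Z).
\]

Choose $N$ and $g$ as in Lemma \ref{lem:sp}. Let $E_K$ be the generic fibre of $E\to Z$, and let $G$ be the divisor on $E_K$ of the rational section $g$ of $\cO(-NE)|_E$. It is ample, because $-E$ is $\varphi$-ample. Let $w$ be a prime divisor of $E_K$, and write $g=ug_w$, where $g_w$ generates $\cO(-NE)$ at the generic point of $w$. By Lemma \ref{lem:sp}(2) and \ref{M1},
\[
\partial_w\gamma_g=-\partial_w(\{\bar u\}\beta)=-\ord_w(G)\,\beta.
\]
Choose a finite surjection $q:E_K\to\mathbb P^e_K$ and a hyperplane $H\subset\mathbb P^e_K$. Write $q_*G=dH+\dv f$, where $d=G\cdot(q^*H)^{e-1}>0$. By \ref{M1}, the element
\[
\cores(\gamma_g)+\{f\}\beta\in M(K(\mathbb P^e))
\]
is unramified on $\mathbb P^e_K\setminus H$ and has residue $-d\beta$ along $H$. By \ref{M3} it lies in $M(K)$, so this residue is zero. Hence $\beta=0$.
\end{proof}

The proposition applies to the underlying variety of any projective dlt pair, since the boundary can be perturbed to a klt one \cite[Proposition 2.43]{KM}.

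\section{Specialization to the boundary}\label{sec:boundary}

Let $(X,B)$ be a projective dlt pair and put $D=\fl B$. Its \emph{strata} are $X$ and the irreducible components of intersections of components of $D$. We recall from \cite[Theorems 4.16 and 4.19]{Ko} that the strata other than $X$ are the log canonical centres, and that each stratum $S$ carries a dlt boundary $B_S$ with
\[
K_S+B_S\sim_\Q(K_X+B)|_S.
\]
The strata of $(S,B_S)$ are the strata of $(X,B)$ contained in $S$. We put $D_S=\fl{B_S}$, and we call $S$ \emph{minimal} if $D_S=0$.

We say that $(X,B)$ is \emph{admissible} if the following holds for every non-minimal stratum $S$: on a resolution of $S$, the group $\CH_0\otimes\Q$ is supported on the strict transform of $D_S$. This does not depend on the resolution, and the strata of an admissible pair are admissible.

Every dlt pair has a small $\Q$-factorial dlt modification \cite[Corollary 1.37]{Ko}, which is an isomorphism at the generic points of the strata. Passing to it changes neither admissibility nor the groups $A^0$ below.

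The proof of the next lemma uses a Mori fibre space in a way familiar from the study of dual complexes; see for instance \cite{KX}.

\begin{lemma}\label{lem:nef}
A projective dlt pair $(X,B)$ with $-(K_X+B)$ nef is admissible.
\end{lemma}

\begin{proof}
The hypothesis passes to the strata, so it suffices to check the condition for $X$ itself. We may assume that $X$ is $\Q$-factorial and $D\neq0$. Choose an effective ample $\Q$-divisor $A$ so small that $A-D$ is not pseudoeffective. The pair $(X,B-D)$ is klt and $A-(K_X+B)$ is ample. Hence there is an effective $\Theta\sim_\Q A-(K_X+B)$ such that $(X,B-D+\Theta)$ is klt, and
\[
K_X+B-D+\Theta\sim_\Q A-D.
\]
By \cite[Corollary 1.3.3]{BCHM}, a minimal model program for this pair ends with a Mori fibre space $X'\to Z$. Its general fibre is rationally connected \cite{Zh}. The transform $D'-A'$ is ample over $Z$ and $A'$ is effective, so some component of $D'$ dominates $Z$.

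Let $Y$ be a common resolution of $X$ and $X'$. The general fibre of $Y\to Z$ is rationally connected and meets the strict transform of $D$. Thus every point in a dense open subset of $Y$ is rationally equivalent to a point of this strict transform. The points of a dense open subset generate $\CH_0(Y)$, which proves the lemma.
\end{proof}

Suppose that $X$ is $\Q$-factorial, and let $T\to X$ be a $\Gm^r$-torsor with $r\geq0$. We write $T^\circ$ for its restriction to $X\setminus D$. For each component $S$ of $D$, fix $N>0$ such that $NS$ is Cartier. Let $T_S\to S$ be the fibre product of $T|_S$ with the $\Gm$-torsor of $\cO(NS)|_S$. It is a $\Gm^{r+1}$-torsor. We apply Lemma \ref{lem:sp} to the divisor $T|_S$, after removing the other components of $D$ from $X$. This gives a homomorphism
\[
\spe_S:A^0(T^\circ,M)\to A^0(T_S^\circ,M),\qquad T_S^\circ=T_S|_{S\setminus D_S},
\]
which is natural in the $\Q$-linear cycle module $M$.

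\begin{proposition}\label{prop:injective}
Let $(X,B)$ be $\Q$-factorial and admissible, with $D\neq0$. Then
\[
(\spe_S)_S:A^0(T^\circ,M)\to\bigoplus_SA^0(T_S^\circ,M)
\]
is injective, where $S$ runs through the components of $D$.
\end{proposition}

\begin{proof}
Let $\xi$ be in the kernel. For each $S$, choose $g_S\in\CC(X)$ of order $N$ along $S$. By Lemma \ref{lem:sp}(3),
\begin{equation}\label{eq:vanish}
\xi\in A^0(T,M)\qquad\text{and}\qquad\partial_{T|_S}(\{g_S\}\xi)=0\quad\text{for all }S.
\end{equation}
We show by induction on $r$ that \eqref{eq:vanish} implies $\xi=0$.

If $r=0$, then $\xi$ is unramified on a resolution of $X$ by Proposition \ref{prop:purity}. By \ref{M4}, its value at the generic point of the strict transform of each $S$ is zero. Admissibility and Lemma \ref{lem:diagonal}(2) give $\xi=0$.

If $r>0$, write $T$ as the complement of the zero section in a line bundle $\overline T$ over a $\Gm^{r-1}$-torsor $T'$. Consider the generic point of $T'|_S$ in the zero section. It has codimension $2$ in $\overline T$. Among the prime divisors through this point, $\{g_S\}\xi$ can have a nonzero residue only along $\overline T|_S$ and along the zero section. The first residue vanishes by \eqref{eq:vanish}, and the second is $-\{g_S\}\partial_0\xi$. Property \ref{M2} now yields
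\[
\partial_{T'|_S}(\{g_S\}\partial_0\xi)=0.
\]
So $\partial_0\xi$ satisfies \eqref{eq:vanish} on $T'$, and it is zero by induction. By Corollary \ref{cor:gysin}, $\xi$ is the pull-back of some $\xi'\in A^0(T',M)$. By \ref{M1} and \ref{M3}, $\xi'$ also satisfies \eqref{eq:vanish}. Hence $\xi'=0$.
\end{proof}

Repeated specialization leads to torsors over the minimal strata. There we can describe all Hodge classes, with no hypothesis on zero-cycles.

\begin{proposition}\label{prop:torus}
Let $(X,B)$ be a projective klt pair and let $T\to X$ be a $\Gm^r$-torsor. Every $\alpha\in A^0(T,\cH)$ is a $\Q$-linear combination of symbols in units of $T$.
\end{proposition}

\begin{proof}
We may assume that $\alpha$ is homogeneous of degree $m>0$.

Suppose first that $r=0$. Choose a smooth projective model $Y$ of $X$ and a simple normal crossings divisor with complement $V$, such that $\alpha$ is a logarithmic form on $V$ with periods in $\Q(m)$. By Proposition \ref{prop:purity}, all residues of $\alpha$ on $Y$ vanish, so $\alpha$ is regular on $Y$. Its class therefore lies in $W_m\HH^m(V)$. It is also a Hodge class of weight $2m>m$. Hence $\alpha=0$.

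For general $r$, let $\iota_i$ be the contraction with the Euler vector field of the $i$-th factor of $\Gm^r$. Let $p_i:T\to T_i$ be the quotient by this factor, and let $t_i$ be a coordinate on the generic fibre of $p_i$. By \ref{M3},
\[
\alpha=\alpha'+\dlog t_i\wedge\partial_0\alpha\qquad\text{with }\alpha'\in\cH(\CC(T_i)).
\]
Thus $\iota_i\alpha=p_i^*\partial_0\alpha$. Corollary \ref{cor:gysin} has two consequences. The operators $\iota_i$ preserve $A^0(T,\cH)$, and an element killed by all of them comes from $A^0(X,\cH)$. By the case $r=0$, such an element is zero if its degree is positive.

For $\lambda\in(\Q^r)^\vee$, put $\iota_\lambda=\sum\lambda_i\iota_i$. Define $\tau(\alpha)\in\bigwedge^m\Q^r$ by
\[
\tau(\alpha)(\lambda^1,\ldots,\lambda^m)=\iota_{\lambda^m}\cdots\iota_{\lambda^1}\alpha\in\cH_0(\CC(T))=\Q.
\]
On the generic fibre of $T\to X$, a unit $u$ of $T$ is a monomial up to a factor in $\CC(X)^\times$. Its exponent is $\tau(\dlog u)$. Let $\Lambda\subset\Q^r$ be the span of these exponents.

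Every $(m-1)$-fold contraction of $\alpha$ is an unramified element of $\cH_1(\CC(T))$. By Abel's theorem it is a rational multiple of some $\dlog u$, and since it is unramified we may take $u$ to be a unit of $T$. It follows that $\tau(\alpha)$ vanishes whenever one of its arguments annihilates $\Lambda$. In other words, $\tau(\alpha)\in\bigwedge^m\Lambda$. After subtracting from $\alpha$ a $\Q$-linear combination of symbols in units, we may assume that $\tau(\alpha)=0$.

If $\alpha$ is still nonzero, take a nonzero iterated contraction of $\alpha$ of maximal length. This length is less than $m$. We obtain a nonzero element of positive degree killed by every $\iota_i$, which is impossible.
\end{proof}

\section{Proof of the main theorem}

We first prove a statement at the generic point, valid for all admissible pairs.

\begin{theorem}\label{thm:admissible}
Let $(X,B)$ be an admissible projective dlt pair and let $T\to X$ be a $\Gm^r$-torsor.
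\begin{enumerate}[label=(\arabic*)]
\item The map $A^0(T^\circ,\cH)\to A^0(T^\circ,\cH/\cS_\Q)$ is zero.
\item If the minimal strata are rationally connected, then $A^0(T^\circ,\cL/\cS_\CC)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\dim X$, for all $r$ at once. We may assume that $X$ is $\Q$-factorial.

Suppose that $D=0$, which includes the case $\dim X=0$. Then $(X,B)$ is klt, and (1) follows from Proposition \ref{prop:torus}. In (2), $X$ is rationally connected. Proposition \ref{prop:purity} and Lemma \ref{lem:diagonal}(1) give
\[
A^0(X,\cL/\cS_\CC)=(\cL/\cS_\CC)(\CC)=0,
\]
and we apply Corollary \ref{cor:gysin} $r$ times.

Suppose that $D\neq0$. Let $\alpha\in A^0(T^\circ,\cH)$ have class $\bar\alpha$ modulo $\cS_\Q$. For each component $S$ of $D$, the element $\spe_S(\bar\alpha)$ is the class of $\spe_S(\alpha)\in A^0(T_S^\circ,\cH)$. It vanishes by the induction hypothesis for $(S,B_S)$ and $T_S$. Proposition \ref{prop:injective} gives $\bar\alpha=0$, which proves (1). In (2), the same proposition embeds $A^0(T^\circ,\cL/\cS_\CC)$ into a sum of groups that vanish by induction.
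\end{proof}

Two standard arguments give integral coefficients and local units. The first is that of \cite[Theorem 1.1]{dJL}.

\begin{lemma}\label{lem:local}
Let $\omega$ be a logarithmic $m$-form on a smooth variety $U$ with function field $F$.
\begin{enumerate}[label=(\arabic*)]
\item If $\omega\in\cS_\Q(F)$ and $\omega$ has periods in $\Z(m)$ on a dense open subset, then $\omega\in\cS_\Z(F)$.
\item If $\omega\in\cS_R(F)$ and $x\in U$, then $\omega$ is an $R$-linear combination of symbols in units of $\cO_{U,x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $N\omega=\dlog a$ with $N>0$ and $a\in\KM_m(F)$. On a small enough open set $V$, the class of $\omega$ lifts to some $c\in\HH^m(V,\Z(m))$, and $Nc$ differs from the class of $a$ by torsion. After multiplying $N$ and $a$ by the same positive integer, the two classes agree. Then $a$ maps to zero in $\HH^m(F,\mu_N^{\otimes m})$. The norm residue isomorphism $\KM_m(F)/N\cong\HH^m(F,\mu_N^{\otimes m})$ \cite{Vo} gives $a=Nb$. Hence $\omega=\dlog b$.

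For (2), let $M$ be the kernel of $\KM_*\otimes R\to\cS_R$. The complex \ref{M2} of $M$ over $\cO_{U,x}$ is exact in degree $1$. Since $\omega$ is unramified, it therefore lifts to an element of $\KM_m(F)\otimes R$ that is unramified over $\cO_{U,x}$. By the Gersten conjecture for Milnor $K$-theory \cite{Ke}, this element is an $R$-linear combination of symbols in $\cO_{U,x}^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(X',B')\to(X,B)$ be a dlt modification \cite[Theorem 1.34]{Ko}. It is crepant, and all its exceptional divisors lie in $D'=\fl{B'}$. Every prime divisor of $X'\setminus D'$ thus corresponds to a prime divisor of $U$, so $\omega\in A^0(X'\setminus D',\cL)$. The pair $(X',B')$ is admissible by Lemma \ref{lem:nef}.

In case (1), $\omega$ lies in $A^0(X'\setminus D',\cH)$. Theorem \ref{thm:admissible}(1) with $r=0$ gives $\omega\in\cS_\Q(\CC(U))$, and Lemma \ref{lem:local} completes the proof.

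In case (2), we choose $(X',B')$ with a stratum of dimension $0$. The minimal strata of a dlt log Calabi--Yau pair all have the same dimension \cite[Theorem 4.40]{Ko}, so they are all points. We apply Theorem \ref{thm:admissible}(2) and Lemma \ref{lem:local}(2).

Finally, let $U$ be smooth and affine of logarithmic Kodaira dimension $0$. Choose a simple normal crossings compactification $(Y,D_Y)$ such that $D_Y$ is the support of an effective ample divisor $A$. For small rational $\epsilon>0$ and a general effective $A'\sim_\Q A$, the boundary
\[
\Delta=D_Y-\epsilon A+\epsilon A'\sim_\Q D_Y
\]
is big, and $(Y,\Delta)$ is klt. By \cite[Corollaries 1.4.2 and 3.9.2]{BCHM}, a minimal model program for $(Y,\Delta)$ ends with a model $X'$ on which the log canonical divisor is semiample. This is also a program for $(Y,D_Y)$, so the transform $D'$ of $D_Y$ makes $(X',D')$ dlt. As the Kodaira dimension is $0$, we have $K_{X'}+D'\sim_\Q0$. The map $Y\dashrightarrow X'$ extracts no divisor, so $\omega$ is unramified on $X'\setminus D'$. The argument for case (1) now applies.
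\end{proof}

\section{Volume forms and canonical forms}

We begin with the rationality statement of the introduction.

\begin{proof}[Proof of Corollary \ref{cor:volume}]
Since $(X,D)$ is log canonical, $\Omega$ has at most simple poles on a log resolution, so it is logarithmic. By Theorem \ref{thm:main}(2), we can write $\Omega=\sum c_j\omega_j$, where the $\omega_j\in\cS_\Q(\CC(X))$ are nonzero and the $c_j\in\CC$ are linearly independent over $\Q$.

Let $E\subset X$ be a prime divisor not contained in $D$. Then $\sum c_j\partial_E\omega_j=0$. The $\partial_E\omega_j$ are cohomology classes with coefficients in $\Q(n-1)$, so they all vanish. Thus $\omega_1$ has at most simple poles, all of them along $D$. It follows that $\omega_1=c\,\Omega$ for some $c\in\CC^\times$. Iterated residues of symbols of degree $n$ are integers, so the normalization of $\Omega$ forces $c\in\Q$.
\end{proof}

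In a fixed degree, the first step of the induction already gives a result for pairs of any Kodaira dimension. For Hodge classes of degree $2$ on smooth varieties, compare \cite{Ch2,dJL}.

\begin{proposition}\label{prop:small}
Let $(X,B)$ be a projective dlt pair, let $U=X_{\mathrm{reg}}\setminus\fl B$ and let $m\geq0$. Suppose that, for every stratum $S$ of codimension $j<m$, the group $\CH_0(S)\otimes\Q$ is supported in dimension less than $m-j$. Then every logarithmic $m$-form on $U$ lies in $\cS_\CC(\CC(U))$.

If the hypothesis is only assumed for $j<m-1$, then every such form with periods in $\Z(m)$ lies in $\cS_\Z(\CC(U))$.
\end{proposition}

\begin{proof}
Let $M=\cL/\cS_\CC$ in the first case and $M=\cH/\cS_\Q$ in the second. We show by induction on $m$ that $A^0(X\setminus D,M)$ vanishes in degree $m$. For $m=0$, and for $m=1$ in the second case, $M$ itself vanishes in this degree.

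Otherwise, let $\xi$ be an element of degree $m$. Its residue along a component $S$ of $D$ lies in $A^0(S\setminus D_S,M)$ by \ref{M2}, and it is zero by induction. By Proposition \ref{prop:purity}, $\xi$ is unramified on a resolution of $X$. Its values at points of dimension less than $m$ vanish, since the residue fields of these points carry no nonzero $m$-forms. Lemma \ref{lem:diagonal}(2) gives $\xi=0$. In the second case we finish with Lemma \ref{lem:local}(1).
\end{proof}

The group $\CH_0\otimes\Q$ of a smooth projective uniruled variety is supported on an ample divisor. Taking $m=\dim X$, we deduce the following.

\begin{corollary}\label{cor:uniruled}
Let $(X,B)$ be a projective dlt pair whose strata of positive dimension are uniruled. Then every logarithmic form of top degree on $X_{\mathrm{reg}}\setminus\fl B$ is a $\CC$-linear combination of symbols of rational functions.
\end{corollary}

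The canonical forms of positive geometries \cite{ABL}, in the Hodge-theoretic formulation of \cite{BD}, are logarithmic forms of top degree. They are therefore combinations of $\dlog$ forms whenever the underlying pair has a simple normal crossings model whose strata of positive dimension are uniruled.

\begin{remark}
Some condition on the strata is necessary. A nonzero regular form of positive degree on a smooth projective variety is never in $\cS_\CC$, by the weight argument in Proposition \ref{prop:torus}. So the conclusion of Corollary \ref{cor:uniruled} can hold for all the pairs $(S,B_S)$ only if every stratum of positive dimension has geometric genus $0$. The generalized Bloch conjecture predicts that the zero-cycles of such a variety are supported on a divisor. If so, Proposition \ref{prop:small} shows that this necessary condition is also sufficient.
\end{remark}

\begin{thebibliography}{99}

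\bibitem{Br} E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp.~401, Lecture Notes in Math. 317, Springer, 1973.

\bibitem{Be} A.~Beilinson, \emph{Notes on absolute Hodge cohomology}, Contemp. Math. 55, Part I (1986), 35--68.

\bibitem{AS} M.~Asakura and S.~Saito, \emph{Beilinson's Hodge conjecture with coefficients for open complete intersections}, in Algebraic cycles and motives, Vol.~2, London Math. Soc. Lecture Note Ser. 344 (2007), 3--37.

\bibitem{dJL} R.~de Jeu and J.~D.~Lewis, \emph{Beilinson's Hodge conjecture for smooth varieties}, arXiv:1104.4364.

\bibitem{AK} D.~Arapura and M.~Kumar, \emph{Beilinson--Hodge cycles on semiabelian varieties}, Math. Res. Lett. 16 (2009), 557--562.

\bibitem{Ch2} A.~Chatzistamatiou, \emph{On the Beilinson--Hodge conjecture for $H^2$ and rational varieties}, arXiv:1104.4976.

\bibitem{Ka} A.-S.~Kaloghiros, \emph{Some examples of Calabi--Yau pairs with maximal intersection and no toric model}, in Birational geometry and moduli spaces, Springer INdAM Ser. 39, 2020.

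\bibitem{Ch1} A.~Chatzistamatiou, \emph{Motivic cohomology of the complement of hyperplane arrangements}, arXiv:math/0601737.

\bibitem{Pe} K.~Peng, \emph{Milnor--Witt motivic cohomology of complements of hyperplane arrangements}, arXiv preprint, 2020.

\bibitem{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983), 1235--1253.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, 1998.

\bibitem{Ko} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.

\bibitem{Ro} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.

\bibitem{Me} A.~Merkurjev, \emph{Unramified elements in cycle modules}, J. London Math. Soc. 78 (2008), 51--64.

\bibitem{Deg} F.~D\'eglise, \emph{Coniveau filtration and mixed motives}, in Regulators, Contemp. Math. 571 (2012), 51--76.

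\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{GKKP} D.~Greb, S.~Kebekus, S.~Kov\'acs and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011), 87--169.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{Zh} Q.~Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. 590 (2006), 131--142.

\bibitem{KX} J.~Koll\'ar and C.~Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. 205 (2016), 527--557.

\bibitem{Vo} V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011), 401--438.

\bibitem{Ke} M.~Kerz, \emph{The Gersten conjecture for Milnor $K$-theory}, Invent. Math. 175 (2009), 1--33.

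\bibitem{ABL} N.~Arkani-Hamed, Y.~Bai and T.~Lam, \emph{Positive geometries and canonical forms}, J. High Energy Phys. 2017, no.~11, 039.

\bibitem{BD} F.~Brown and C.~Dupont, \emph{Positive geometries and canonical forms via mixed Hodge theory}, arXiv:2501.03202.

\end{thebibliography}

\end{document}
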